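\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\title[Optimal approximation of Lyapunov exponents]{Optimal approximation of Lyapunov exponents: Beyond the dominated case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{hyp}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\| #1 \|}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
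\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\S{\Sigma}

\begin{document}

\begin{abstract}
We consider matrix cocycles over Gibbs states on shifts of finite type, where the cocycle and the potential have $n$th variation $O(e^{-cn^{2}})$. Piraino proved that if the cocycle is dominated and $c$ exceeds the topological entropy $h$, then the periodic points of period at most $n$ give the maximal Lyapunov exponent up to $O(n^{-kn})$. We remove both assumptions and reduce the error to $O(e^{-\delta n^{2}})$. For dominated cocycles the error is $e^{-cn^{2}+O(n)}$, and no method using the same data does better. We also show that the worst case error of the determinant method of Pollicott and Piraino is exactly $e^{O(n)}(\log n/n)^{4cn/h}$.
\end{abstract}

\maketitle

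\section{Introduction}

Lyapunov exponents rarely have a closed form, and the limit which defines them converges slowly. For IID products of positive matrices Pollicott \cite{Po} obtained super-exponentially good approximations from the determinant of a transfer operator. His method was made effective in \cite{JM} and extended to Markov products in \cite{WS}. Building on work of Nakagawa \cite{Na}, Piraino \cite{Pi} extended it to dominated cocycles and Gibbs states which depend on infinitely many coordinates. In this paper we find the best accuracy that can be had in his setting, and we show that super-exponential approximation does not require domination.

We begin with some notation. Let $T$ be an irreducible $q\times q$ matrix of zeros and ones, let $\S=\S_{T}^{+}$ be the one-sided shift of finite type it defines, and let $h$ be the topological entropy of the shift map $\sigma$. We write $\var_{n}f$ for the largest oscillation of $f$ on a cylinder of length $n$, and $\per_{\leq n}$ for the set of points of period at most $n$. A $g$-function is a continuous $g>0$ with $\sum_{i:ix\in\S}g(ix)=1$ for all $x$. When $g$ is H\"older we let $\mu=\mu_{g}$ be the Gibbs state of $\log g$. For $\A:\S\to GL_{d}(\R)$ put
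\[ \A^{(n)}(x)=\A(\sigma^{n-1}x)\cdots\A(x),\qquad \gamma_{1}(\A,\mu)=\lim_{n\to\infty}\frac1n\int\log\norm{\A^{(n)}}\,d\mu, \]
and define $g^{(n)}$ in the same way. We call $\A$ \emph{dominated} if $d=1$, or if the ratio $\sigma_{2}(\A^{(n)}(x))/\sigma_{1}(\A^{(n)}(x))$ of the two largest singular values tends to $0$ exponentially, uniformly in $x$. This is weaker than the condition in \cite{Pi}, which concerns all products of matrices from $\A(\S)$.

\begin{hyp}
Let $c>0$, $p>1$ and $\kappa_{n}=e^{-cn^{p}}$. The pair $(g,\A)$ satisfies $\mathbf{H}(c,p)$ if $g$ is a $g$-function and $\var_{n}\log g,\ \var_{n}\A=O(\kappa_{n})$.
\end{hyp}

By an \emph{approximation scheme} we mean a sequence of real numbers $\Phi_{n}(g,\A)$, the $n$th of which depends only on the values of $g$ and $\A$ on $\per_{\leq n}$. The main theorem of \cite{Pi} gives a scheme $\gamma_{1}^{(n)}$ with the following property. If $\mathbf{H}(c,2)$ holds with $c>h$ and $\A(\S)$ is a dominated set, then
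\begin{equation}\label{eq:piraino}
\abs{\gamma_{1}^{(n)}-\gamma_{1}(\A,\mu_{g})}=O(n^{-kn}),\qquad k=\frac{2c-h}{4h}.
\end{equation}
We know of no later improvement of \eqref{eq:piraino}. Without domination, Kalinin \cite{Ka} showed that the exponents of a H\"older cocycle are limits of exponents of periodic orbits, but this comes with no rate. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an explicit approximation scheme $\Gamma_{n}$, depending only on $T$, $d$ and $p$, such that the following hold for every $c>0$ and every pair $(g,\A)$ satisfying $\mathbf{H}(c,p)$.
\begin{enumerate}
\item There is a $\delta>0$ with $\abs{\Gamma_{n}(g,\A)-\gamma_{1}(\A,\mu_{g})}=O(e^{-\delta n^{p}})$.
\item If $\A$ is dominated then $\abs{\Gamma_{n}(g,\A)-\gamma_{1}(\A,\mu_{g})}=O(e^{-c(n-q)^{p}})$.
\end{enumerate}
\end{theorem}

Part (1) needs no irreducibility of $\A$ and no gap between its exponents. Applied to exterior powers it gives all the exponents $\gamma_{1}\geq\dots\geq\gamma_{d}$. After a fixed change of coordinates, the accuracy in part (2) can be reached in $n^{O(1)}e^{hn}$ operations (Proposition \ref{prop:cost}). Up to a polynomial factor this is the cost of listing $\per_{\leq n}$. Both parts are optimal.

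\begin{theorem}\label{thm:optimal}
Fix $c>0$ and $p>1$, and let $\Phi_{n}$ be any approximation scheme.
\begin{enumerate}
\item Suppose that $h>0$ and $(g,\A)$ satisfies $\mathbf{H}(c,p)$. Then there are an integer $s$ and a real function $f$ with $\var_{n}f=O(\kappa_{n})$ such that
\[ \abs{\Phi_{n}(g,e^{f}\A)-\gamma_{1}(e^{f}\A,\mu_{g})}\geq e^{-c(n+s)^{p}}\quad\text{for infinitely many }n. \]
Note that $e^{f}\A$ is dominated if $\A$ is.
\item Let $\S$ be the full shift on four symbols, $g=1/4$ and $d=2$. For every $\delta>0$ there is an $\A$ such that $\mathbf{H}(c,p)$ holds and $\abs{\Phi_{n}(g,\A)-\gamma_{1}(\A,\mu_{g})}\geq e^{-\delta n^{p}}$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

The scheme $\Gamma_{n}$ does not come from a determinant. The next theorem shows that a different method was needed, by finding the true rate of the approximations $\gamma_{1}^{(n)}$. We recall their definition in Section \ref{sec:determinant}.

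\begin{theorem}\label{thm:det}
Let $h>0$, $c>0$ and $\rho_{n}=(\log n/n)^{4cn/h}$.
\begin{enumerate}
\item If $(g,\A)$ satisfies $\mathbf{H}(c,2)$ and $\A$ is dominated, then there is a $C$ such that $|\gamma_{1}^{(n)}-\gamma_{1}(\A,\mu_{g})|\leq e^{Cn}\rho_{n}$ for all large $n$.
\item For every $d\geq1$ there are a pair as in (1) and a constant $C$ such that $|\gamma_{1}^{(n)}-\gamma_{1}(\A,\mu_{g})|\geq e^{-Cn}\rho_{n}$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

So for every $c>0$ the bound $O(n^{-kn})$ holds when $k<4c/h$ and can fail when $k=4c/h$. This threshold is more than eight times the exponent in \eqref{eq:piraino}.

\begin{remark}
The constant $\delta$ and the implied constants in Theorem \ref{thm:main} depend on $(g,\A)$, and we do not make them effective. For cocycles which are not dominated we make no claim that $\Gamma_{n}$ can be evaluated quickly.
\end{remark}

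The idea behind Theorem \ref{thm:main} is that $\per_{\leq n}$ determines $\A$ up to an error of about $\kappa_{n}$, and so determines products of length comparable to $n^{p}$. When $\gamma_{1}>\gamma_{2}$, a large deviation estimate and the avalanche principle show that the increments of $\int\log\norm{\A^{(N)}}d\mu$ converge exponentially fast in $N$. This use of the avalanche principle is due to Goldstein and Schlag \cite{GSch,Sch}. To treat every cocycle we need two further facts. One is a large deviation estimate with no assumption beyond regularity. Gou\"ezel and Stoyanov \cite{GSt} expected this for all cocycles with holonomies, and proved it for those which are locally constant, two dimensional, or pinching and twisting. The other is a rate of convergence which is valid even when $\gamma_{1}=\gamma_{2}$, so that the scheme can find the multiplicity of $\gamma_{1}$. We deduce both from one renewal inequality. We do not need a modulus of continuity for $\gamma_{1}$, such as the one proved recently for IID products in \cite{Ba}.

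Section \ref{sec:prelim} contains background, and Section \ref{sec:finite} proves the two facts just described. We construct $\Gamma_{n}$ and prove Theorem \ref{thm:main} in Section \ref{sec:approx}. The upper bound in Theorem \ref{thm:det} is proved in Section \ref{sec:determinant}, and the examples giving all the lower bounds are in Section \ref{sec:examples}. A normal form for dominated cocycles is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Norms of vectors are Euclidean. The letter $C$ denotes a constant which may change from line to line, and $S_{n}\psi=\sum_{j<n}\psi\circ\sigma^{j}$. Let $W_{m}$ be the set of allowed words of length $m$, and let $\varpi$ be the period of $T$. By the Perron--Frobenius theorem $\abs{W_{m}}\leq Ce^{hm}$, and $\sigma^{m}$ has at least $C^{-1}e^{hm}$ fixed points when $m$ is a large multiple of $\varpi$.

As in \cite{Na}, a function $f$ is \emph{super-continuous} if $(\var_{n}f)^{1/n}\to0$. From now on $g$ and $\A$ are super-continuous, and $K\geq e$ is an upper bound for $\norm{\A(x)^{\pm1}}$.

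Let $X_{0}=x,X_{1},X_{2},\dots$ be the Markov chain on $\S$ which moves from $y$ to $iy$ with probability $g(iy)$. Write $\Prob_{x}$ and $\E_{x}$ for its law and expectation, and put
\[ M_{N}=\A^{(N)}(X_{N})=\A(X_{1})\cdots\A(X_{N}). \]
We use the following standard consequences of the Ruelle--Perron--Frobenius theorem \cite{Bo,PP}. (If $\varpi>1$ one applies it to $\sigma^{\varpi}$ on each cyclic class.)
\begin{enumerate}
\item[(G1)] The measure $\mu$ is ergodic and is stationary for the chain. Moreover $C^{-1}\leq g^{(N)}(y)/\mu[y_{0}\cdots y_{N-1}]\leq C$ for all $y$ and $N$.
\item[(G2)] Let $0<\theta<1$ and $\norm{\psi}_{\theta}=\norm{\psi}_{\infty}+\sup_{k}\theta^{-k}\var_{k}\psi$. There are $C,\delta>0$ such that for all $x$, all $\psi$ and all multiples $N$ of $\varpi$,
\[ \Big|\frac1N\sum_{j=N+1}^{2N}\E_{x}\psi(X_{j})-\int\psi\,d\mu\Big|\leq Ce^{-\delta N}\norm{\psi}_{\theta}. \]
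\item[(G3)] $\sum_{\sigma^{n}x=x}g^{(n)}(x)\to\varpi$ along multiples $n$ of $\varpi$. For other $n$ the sum is empty.
\end{enumerate}

\begin{lemma}\label{lem:distortion}
Let $\omega_{k}=\sum_{j\geq1}K^{2j}\var_{j+k}\A$, so that $\omega_{k}^{1/k}\to0$. If $u\in W_{N}$, $ux,uy\in\S$, and $x,y$ share their first $k\geq0$ symbols, then
\[ \norm{\A^{(N)}(uy)\A^{(N)}(ux)^{-1}-I}\leq\omega_{k}. \]
In particular $\var_{N+k}\log\norm{\A^{(N)}}\leq\omega_{k}$.
\end{lemma}
\begin{proof}
Let $u_{j}$ be the suffix of $u$ of length $j$ and $H_{j}=\A^{(j)}(u_{j}y)\A^{(j)}(u_{j}x)^{-1}$. Then $H_{0}=I$ and
\[ H_{j}-H_{j-1}=\A^{(j-1)}(u_{j-1}y)\big(\A(u_{j}y)-\A(u_{j}x)\big)\A^{(j)}(u_{j}x)^{-1}, \]
which has norm at most $K^{2j}\var_{j+k}\A$.
\end{proof}

\begin{theorem}[Avalanche principle {\cite[Proposition 2.42]{DK}}]\label{thm:AP}
There are $c_{0},C_{0}>0$ with the following property. Let $0<b<1$ and $0<a\leq c_{0}b^{2}$. Suppose that $B_{0},\dots,B_{s-1}\in GL_{d}(\R)$ satisfy $\sigma_{2}(B_{i})<a\,\sigma_{1}(B_{i})$ and $\norm{B_{i}B_{i-1}}>b\norm{B_{i}}\norm{B_{i-1}}$ for all $i$. Then
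\[ \Big|\log\norm{B_{s-1}\cdots B_{0}}+\sum_{i=1}^{s-2}\log\norm{B_{i}}-\sum_{i=1}^{s-1}\log\norm{B_{i}B_{i-1}}\Big|\leq C_{0}\,s\,\frac{a}{b^{2}}. \]
\end{theorem}

For dominated cocycles we use the following coordinates, which are constructed in the appendix. Let $\D_{R}$ be the open ball of radius $R$ about $0$ in the space of row vectors $\C^{d-1}$.

\begin{lemma}\label{lem:normal}
Let $\A$ be dominated. There are $r\geq0$, $\lambda\in(0,1)$ and a locally constant $Q:\S\to GL_{d}(\R)$ such that, with
\[ \B(x)=Q(\sigma x)^{-1}\A(\sigma^{r}x)Q(x)\quad\text{and}\quad(1,z)\B(x)=b_{x}(z)\,(1,\phi_{x}(z)), \]
the following hold.
\begin{enumerate}
\item For all $x\in\S$ and $z\in\overline{\D}_{2}$ we have $\abs{b_{x}(z)/b_{x}(0)-1}<1/2$, $\norm{D\phi_{x}(z)}<\lambda$ and $\norm{\phi_{x}(0)}<1-\lambda$.
\item There is a function $z_{*}:\S\to\D_{1}\cap\R^{d-1}$ with $z_{*}(x)=\phi_{x}(z_{*}(\sigma x))$ and $\var_{m}z_{*}=O(\lambda^{m})$.
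\item The H\"older function $\psi_{*}(x)=\log\abs{b_{x}(z_{*}(\sigma x))}$ satisfies
\[ \log\norm{\A^{(N)}(\sigma^{r}y)}=S_{N}\psi_{*}(y)+O(1) \]
uniformly in $y$ and $N$. In particular $\int\psi_{*}\,d\mu=\gamma_{1}$.
\end{enumerate}
\end{lemma}

\section{Finite time exponents}\label{sec:finite}

In this section $\A$ is an arbitrary super-continuous cocycle.

\begin{definition}
We call $\A$ \emph{reducible} if there is a super-continuous $Q:\S\to GL_{d}(\R)$ such that $Q(\sigma x)^{-1}\A(x)Q(x)$ is block upper triangular, with at least two blocks whose sizes do not depend on $x$. Otherwise $\A$ is \emph{irreducible}.
\end{definition}

By induction on $d$, every $\A$ is conjugate in this way to a block upper triangular cocycle with irreducible super-continuous diagonal blocks. The next lemma is a version of the spannability property of Bochi and Garibaldi \cite{BGa}.

\begin{lemma}\label{lem:span}
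Let $\A$ be irreducible. There is an integer $R$ with the following property. For all $x,y\in\S$, all $N\geq1$ and every unit row vector $v$ there is a word $s$ with $\abs{s}\leq R$ such that, with $u=y_{0}\cdots y_{N-1}$,
\[ usx\in\S\quad\text{and}\quad\norm{v\A^{(N+\abs{s})}(usx)}\geq R^{-1}\norm{\A^{(N)}(y)}. \]
\end{lemma}
\begin{proof}
Suppose that for each $j$ the statement with $R=j$ fails for some $x^{j},y^{j},N_{j},v_{j}$, and let $u_{j}$ be the corresponding word. Choose a unit column vector $e_{j}$ on which $\A^{(N_{j})}(y^{j})$ attains its norm. Put
\[ \xi_{j}(z)=\frac{\A^{(N_{j})}(u_{j}z)e_{j}}{\norm{\A^{(N_{j})}(y^{j})}}\ \text{ if }u_{j}z\in\S,\qquad\xi_{j}(z)=0\ \text{ otherwise}. \]
By Lemma \ref{lem:distortion}, $1\leq\norm{\xi_{j}}_{\infty}\leq1+\omega_{0}$ and $\var_{k}\xi_{j}\leq(1+\omega_{0})\omega_{k}$ for $k\geq1$. Along a subsequence $x^{j}\to\bar x$, $v_{j}\to\bar v$, and $\xi_{j}$ converges uniformly to a nonzero super-continuous $\xi:\S\to\R^{d}$. Define
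\[ F(x)=\spn\set{\A^{(\abs{s})}(sx)\xi(sx):sx\in\S}, \]
where the word $s$ may be empty. If $s\bar x\in\S$ then $|v_{j}\A^{(\abs{s})}(sx^{j})\xi_{j}(sx^{j})|\leq1/j$ for large $j$. Hence $\bar v$ annihilates $F(\bar x)$.

We have $\A(ix)F(ix)\subseteq F(x)$, so $\dim F(sx)\leq\dim F(x)$ whenever $sx\in\S$. The set on which $\dim F$ is maximal is open. Since $T$ is irreducible, it contains a point of the form $sx$ for every $x$. So $\dim F$ is constant, it lies strictly between $0$ and $d$, and $\A(x)F(x)=F(\sigma x)$. On each sufficiently small cylinder $F$ has a basis of super-continuous sections, which we complete to a basis of $\R^{d}$ with constant vectors. These bases define a $Q$ which shows that $\A$ is reducible, a contradiction.
\end{proof}

For $a\in\R$ define
\[ U_{a}(y)=\sup_{N\geq0}\big(\log\norm{\A^{(N)}(y)}-aN\big)\in[0,\infty]. \]
The following renewal inequality is the main step. The record times in its proof are similar to the good times of Karlsson and Margulis \cite{KM}.

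\begin{lemma}\label{lem:renewal}
Let $\A$ be irreducible. Then $\int U_{\gamma_{1}+\e}\,d\mu\leq C/\e$ for $0<\e\leq1$. Moreover the number
\[ \gamma_{-}=\liminf_{N\to\infty}\frac1N\inf_{x\in\S,\ \norm{v}=1}\E_{x}\log\norm{vM_{N}} \]
is equal to $\gamma_{1}$.
\end{lemma}
\begin{proof}
Let $\abs{a-\gamma_{1}}\leq1$, so that $\abs{a}\leq2\log K$. No constant below depends on $a$. Put $Y_{N}(y)=\log\norm{\A^{(N)}(y)}-aN$ and
\[ \mathcal{R}_{N}=\set{y:Y_{N}(y)\geq Y_{t}(y)\text{ for all }0\leq t\leq N}. \]
Since $Y_{N}-Y_{N-1}\leq3\log K$ we have
\begin{equation}\label{eq:records}
U_{a}\leq3\log K\sum_{N\geq0}\one_{\mathcal{R}_{N}}.
\end{equation}

Fix $x$ and a unit row vector $v$, and put $Z_{t}=\log\norm{vM_{t}}-at$. Let $N\geq1$. For each $u\in W_{N}$ whose cylinder meets $\mathcal{R}_{N}$, choose $y\in[u]\cap\mathcal{R}_{N}$ and then $s$ as in Lemma \ref{lem:span}. Let $N'=N+\abs{s}$ and consider the event $X_{N'}=usx$. On this event $Z_{N'}\geq Y_{N}(y)-C$. Also $M_{N'}=M_{t}\A^{(N'-t)}(usx)$ for $t\leq N'$, so by Lemma \ref{lem:distortion}
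\[ Z_{N'}-Z_{t}\leq Y_{N'-t}(usx)\leq Y_{\min(N'-t,N)}(y)+C\leq Y_{N}(y)+C. \]
Thus there is a constant $b>0$ such that $Z_{t}\geq-b$ for all $t\leq N'$ on this event. By (G1) the event has probability at least $C^{-1}\mu[u]$. A trajectory belongs to at most $R+1$ of these events, one for each value of $\abs{s}$. So the stopping time $\tau=\min\set{t:Z_{t}<-b}$ satisfies $\Prob_{x}(\tau>N)\geq\eta\,\mu(\mathcal{R}_{N})$ for a constant $\eta\in(0,1]$, and this is trivially true for $N=0$ too. Therefore, for all $J\geq1$ and all $x$ and $v$,
\[ \E_{x}\min(\tau,J)\geq m_{J}:=\eta\sum_{0\leq N<J}\mu(\mathcal{R}_{N}). \]

Now divide time into runs. The first run ends at time $t=\min(\tau,J)$. The second is defined in the same way starting from $X_{t}$ and $vM_{t}/\norm{vM_{t}}$, and so on. Over any initial part of a run, $Z$ decreases by at most $b'=b+3\log K$. So if $\nu$ runs begin before time $N$, then $Z_{N}\geq-b'\nu$. These runs have total length at most $N+J$, and each has expected length at least $m_{J}$ given the past. Hence $m_{J}\E_{x}\nu\leq N+J$, and
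\[ \E_{x}\log\norm{vM_{N}}\geq aN-b'(N+J)/m_{J}. \]
Let $N\to\infty$ and then $J\to\infty$. With \eqref{eq:records} we obtain
\begin{equation}\label{eq:renewal}
\int U_{a}\,d\mu\leq\frac{C}{a-\gamma_{-}}\quad\text{whenever }a>\gamma_{-}.
\end{equation}
If $a<\gamma_{1}$ then $U_{a}=\infty$ almost everywhere by the subadditive ergodic theorem, so \eqref{eq:renewal} forces $\gamma_{-}\geq\gamma_{1}$. Integrating $\E_{x}\log\norm{M_{N}}$ against $\mu$ gives $\gamma_{-}\leq\gamma_{1}$. The first claim is now \eqref{eq:renewal} with $a=\gamma_{1}+\e$.
\end{proof}

\begin{proposition}\label{prop:finite}
For every super-continuous $\A$ the following hold uniformly in $x$.
\begin{enumerate}
\item $\E_{x}\big|\log\norm{M_{N}}-N\gamma_{1}\big|=O(N^{2/3})$.
\item For each $\e>0$ there is a $\delta>0$ with $\Prob_{x}\big(\big|\log\norm{M_{N}}-N\gamma_{1}\big|>\e N\big)=O(e^{-\delta N})$.
\end{enumerate}
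\end{proposition}
\begin{proof}
A conjugacy changes $\log\norm{\A^{(N)}}$ by $O(1)$. So we may assume that $\A$ is block upper triangular with irreducible diagonal blocks $\A_{i}$. Let $\gamma^{*}=\max_{i}\gamma_{1}(\A_{i},\mu)\leq\gamma_{1}$.

(1) Let $\e=N^{-1/3}$, and let $U^{i}$ be the function $U_{a}$ for $\A_{i}$ with $a=\gamma_{1}(\A_{i},\mu)+\e$. Each block of $\A^{(N)}(y)$ is a sum of $O(N^{d})$ products. Each product consists of fewer than $d$ off-diagonal blocks of $\A$ and, for each $i$, at most one factor $\A_{i}^{(t)}(\sigma^{s}y)$ with $s\leq N$. The lengths $t$ add up to $N-O(1)$. Thus
\[ \log\norm{\A^{(N)}(y)}\leq(\gamma^{*}+\e)N+C\log(2N)+\sum_{i}\max_{s\leq N}U^{i}(\sigma^{s}y). \]
We have $U^{i}\circ\sigma\leq U^{i}+C$. So with $j=\lceil N^{2/3}\rceil$,
\[ \max_{s\leq N}U^{i}\circ\sigma^{s}\leq Cj+\sum_{0\leq l\leq N/j}U^{i}\circ\sigma^{lj}. \]
By Lemma \ref{lem:renewal} the right side has integral $O(N^{2/3})$. Hence so does the positive part of $\log\norm{\A^{(N)}}-N\gamma^{*}$. But $\int\log\norm{\A^{(N)}}d\mu\geq N\gamma_{1}$ by subadditivity. It follows that $\gamma_{1}=\gamma^{*}$ and
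\begin{equation}\label{eq:L1}
\int\big|\log\norm{\A^{(N)}}-N\gamma_{1}\big|\,d\mu=O(N^{2/3}).
\end{equation}
By (G1) and Lemma \ref{lem:distortion} this implies (1).

(2) By (1) there is an $N_{0}$ with $\E_{x}\log\norm{M_{N_{0}}}\leq N_{0}(\gamma_{1}+\e/2)$ for all $x$. By submultiplicativity $\log\norm{M_{lN_{0}}}$ is at most a sum of $l$ bounded terms, each with mean at most $N_{0}(\gamma_{1}+\e/2)$ given the past. Azuma's inequality bounds the upper tail. For the lower tail we may replace $\A$ by a diagonal block with exponent $\gamma^{*}=\gamma_{1}$. Lemma \ref{lem:renewal} then gives an $N_{0}$ with $\E_{x}\log\norm{vM_{N_{0}}}\geq N_{0}(\gamma_{1}-\e/2)$ for all $x$ and all unit $v$. Apply Azuma's inequality to the increments of $l\mapsto\log\norm{vM_{lN_{0}}}$.
\end{proof}

\section{The approximations $\Gamma_{n}$}\label{sec:approx}

Throughout this section $(g,\A)$ satisfies $\mathbf{H}(c,p)$. Let $n\geq q$ and put
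\[ m=n-q+1,\qquad N=\varpi\lceil n^{p+1}\rceil. \]
Every $w\in W_{m}$ can be closed up into a cycle by adding at most $q-1$ symbols, so we may choose $x_{w}\in[w]\cap\per_{\leq n}$. Set $\hat g=g(x_{w})$ and $\hat\A=\A(x_{w})$ on $[w]$. Fix a point $x^{*}\in\S$ and define $L_{j,0}=0$ and
\[ L_{j,k}=\sum_{u\in W_{j}:\ ux^{*}\in\S}\hat g^{(j)}(ux^{*})\log\norm{\wedge^{k}\hat\A^{(j)}(ux^{*})},\qquad1\leq k\leq d. \]

\begin{definition}
Let $k_{n}$ be the least $k\in\set{1,\dots,d-1}$ for which
\[ 2L_{n,k}-L_{n,k-1}-L_{n,k+1}>n^{3/4}, \]
and let $k_{n}=d$ if there is none. Define
\[ \Gamma_{n}(g,\A)=\frac{L_{2N,k_{n}}-L_{N,k_{n}}}{k_{n}N}. \]
\end{definition}

This number depends only on the values of $g$ and $\A$ on $\per_{\leq n}$. To estimate it we use the following lemma, in which $N$ is arbitrary.

\begin{lemma}\label{lem:increments}
Suppose that $d=1$ or $\gamma_{1}>\gamma_{2}$. There are $C,\delta>0$ such that the following holds for all large $\ell$, all multiples $N\geq3\ell$ of $\varpi$, and all $x$. If $\tilde\A$ is a continuous cocycle with $\norm{\tilde\A^{\pm1}}_{\infty}\leq K$ and $\norm{\tilde\A-\A}_{\infty}\leq K^{-10\ell}$, then
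\[ \Big|\frac1N\,\E_{x}\log\frac{\norm{\tilde\A^{(2N)}(X_{2N})}}{\norm{\tilde\A^{(N)}(X_{N})}}-\gamma_{1}\Big|\leq C\big(Ne^{-\delta\ell}+4^{\ell}e^{-\delta N}\big). \]
\end{lemma}
\begin{proof}
Put $\Delta_{j}(y)=\log\norm{\A^{(j)}(y)}-\log\norm{\A^{(j-1)}(\sigma y)}$, and define $\tilde\Delta_{j}$ likewise from $\tilde\A$. Both are bounded by $\log K$. We claim that for some $\delta>0$ and all $j>3\ell$,
\begin{equation}\label{eq:local}
\E_{x}\big|\tilde\Delta_{j}(X_{j})-\Delta_{2\ell+1}(X_{j})\big|\leq Cje^{-\delta\ell}.
\end{equation}
This is clear if $d=1$. Otherwise let $G=\gamma_{1}-\gamma_{2}$ and $\e=G/20$. Consider the event that every product $B=\A^{(t)}(\sigma^{s}X_{j})$ with $\ell\leq t\leq3\ell$ and $s+t\leq j$ satisfies
\[ \big|\log\norm{B}-t\gamma_{1}\big|\leq\e\ell,\qquad\log\norm{\wedge^{2}B}\leq t(\gamma_{1}+\gamma_{2})+\e\ell. \]
By the Markov property and Proposition \ref{prop:finite}(2) for $\A$ and $\wedge^{2}\A$, it fails with probability $O(je^{-\delta\ell})$. Replacing $\A$ by $\tilde\A$ changes each $B$ by at most $3\ell K^{-7\ell}$. The singular values of $B$ are at least $K^{-3\ell}$, so their logarithms change by $O(K^{-\ell})$.

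Cut the positions $1,\dots,j-1$ of $X_{j}$ into consecutive blocks of length $\ell$, except that the last has length in $[\ell,2\ell)$. There are at least three blocks. On our event the corresponding products of $\tilde\A$ satisfy the hypotheses of Theorem \ref{thm:AP} with $a=2e^{-(G-3\e)\ell}$ and $b=\frac12e^{-3\e\ell}$, and $a/b^{2}=O(e^{-G\ell/2})$. The same is true if position $0$ is added to the first block. When we subtract the two conclusions, all terms not involving the first block cancel. What remains is
\[ \tilde\Delta_{j}(X_{j})=\tilde\Delta_{2\ell+1}(X_{j})+O(je^{-G\ell/2}). \]
Since $\tilde\Delta_{2\ell+1}=\Delta_{2\ell+1}+O(K^{-\ell})$, this proves \eqref{eq:local}.

Let $I_{j}=\int\Delta_{j}\,d\mu$. Apply \eqref{eq:local} at times $j$ and $j+1$ with $\tilde\A=\A$ and $\ell=\lfloor j/4\rfloor$, and integrate over $x$. This shows that $I_{j+1}-I_{j}$ is exponentially small in $j$. Since $I_{1}+\dots+I_{j}=\int\log\norm{\A^{(j)}}d\mu$, it follows that $I_{j}\to\gamma_{1}$ exponentially fast.

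The expectation in the lemma is $\sum_{j=N+1}^{2N}\E_{x}\tilde\Delta_{j}(X_{j})$. By Lemma \ref{lem:distortion} we have $\norm{\Delta_{2\ell+1}}_{1/2}\leq C4^{\ell}$. So by \eqref{eq:local} and (G2) the average of these terms is $I_{2\ell+1}+O(Ne^{-\delta\ell}+4^{\ell}e^{-\delta N})$, and the result follows after decreasing $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $j\leq2N$ we have $\hat g^{(j)}/g^{(j)}=1+O(j\kappa_{m})$, and so
\begin{equation}\label{eq:weights}
L_{j,k}=\E_{x^{*}}\log\norm{\wedge^{k}\hat\A^{(j)}(X_{j})}+O(j^{2}\kappa_{m}).
\end{equation}
For $j=n$, replacing $\hat\A$ by $\A$ changes this by at most $C^{n}\kappa_{m}=o(1)$, because $p>1$. By Proposition \ref{prop:finite}(1) for the exterior powers of $\A$,
\[ 2L_{n,k}-L_{n,k-1}-L_{n,k+1}=n(\gamma_{k}-\gamma_{k+1})+O(n^{2/3}). \]
Hence for all large $n$ the integer $k_{n}$ equals the multiplicity $k$ of $\gamma_{1}$.

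(1) The cocycle $\wedge^{k}\A$ has the simple top exponent $k\gamma_{1}$, and $\norm{\wedge^{k}\hat\A-\wedge^{k}\A}_{\infty}=O(\kappa_{m})$. So Lemma \ref{lem:increments} applies to these two cocycles with $\ell=\lfloor\eta n^{p}\rfloor$, for a small constant $\eta>0$. Together with \eqref{eq:weights} it gives $\Gamma_{n}-\gamma_{1}=O(Ne^{-\delta\ell}+N\kappa_{m})$, which proves (1).

(2) If $\A$ is dominated then $k=1$. Since $\sigma$ is onto, Lemma \ref{lem:normal}(3) gives
\[ \norm{\A^{(s)}(y)}\,\norm{\A^{(t)}(\sigma^{s}y)}\leq C\norm{\A^{(s+t)}(y)}\quad\text{for all }y,s,t. \]
Write $\hat\A=\A+(\hat\A-\A)$ and expand the product $\hat\A^{(j)}(y)$. By the last inequality a term with $i\geq1$ factors $\hat\A-\A$ has norm at most $(C\kappa_{m})^{i}\norm{\A^{(j)}(y)}$. Therefore
\[ \norm{\hat\A^{(j)}(y)-\A^{(j)}(y)}\leq\big((1+C\kappa_{m})^{j}-1\big)\norm{\A^{(j)}(y)}. \]
So for $k=1$ and all $j\leq2N$, \eqref{eq:weights} holds with $\A$ in place of $\hat\A$. Lemma \ref{lem:increments} with $\tilde\A=\A$ and $\ell=\lceil n^{p+1/2}\rceil$ now gives $\Gamma_{n}-\gamma_{1}=O(N\kappa_{m})$. Finally $N\kappa_{m}=O(\kappa_{m-1})$ because $p>1$, and $m-1=n-q$.
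\end{proof}

For dominated cocycles the long sums $L_{j,k}$ can be avoided. We restrict a transfer operator to polynomials, in the spirit of \cite{BS}.

\begin{proposition}\label{prop:cost}
Let $\A$ be dominated, and suppose that $r$ and $Q$ from Lemma \ref{lem:normal} are given. Then $\gamma_{1}$ can be computed up to $O(\kappa_{n-q})$ from the values of $g$ and $\A$ on $\per_{\leq n}$, using $n^{O(1)}e^{hn}$ arithmetic operations and logarithms.
\end{proposition}
\begin{proof}
Define $\hat\B$, $\hat b_{x}$ and $\hat\phi_{x}$ as in Lemma \ref{lem:normal}, with $\hat\A$ in place of $\A$. For large $n$ they depend on $m+r$ symbols and satisfy part (1) of that lemma, and $\hat\phi_{x}(\D_{1})\subseteq\D_{\rho}$ for a fixed $\rho<1$. Consider bounded functions $f(x,z)$ which are holomorphic in $z\in\D_{1}$, with the supremum norm, and define
\[ \hat\L f(x,z)=\sum_{i:ix\in\S}\hat g(ix)f(ix,\hat\phi_{ix}(z)),\qquad f_{0}(x,z)=\sum_{i:ix\in\S}\hat g(ix)\log\big(\pm\hat b_{ix}(z)\big), \]
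where the sign is that of $\hat b_{ix}(0)$. The points $z_{0}=0$, $z_{j}=\hat\phi_{X_{j}}(z_{j-1})$ satisfy $\norm{z_{j}-z_{*}(X_{j})}\leq\lambda^{j}+C\kappa_{m}$. So for $j\leq2N$,
\[ \hat\L^{j-1}f_{0}(x^{*},0)=\E_{x^{*}}\log|\hat b_{X_{j}}(z_{j-1})|+O(j\kappa_{m})=\E_{x^{*}}\psi_{*}(X_{j})+O(\lambda^{j}+j\kappa_{m}). \]
By (G2) the average of these numbers over $N<j\leq2N$ is $\gamma_{1}+O(\kappa_{n-q})$.

Let $\Pi$ delete the terms of degree at least $N$ from the Taylor series in $z$. Cauchy's estimate gives $\norm{\hat\L\Pi-\hat\L}\leq C\rho^{N}$, and $\norm{\hat\L}\leq1+C\kappa_{m}$. So up to the negligible error $O(N\rho^{N})$ we may use
\[ (\hat\L\Pi)^{j-1}f_{0}(x^{*},0)=(\Pi\hat\L)^{j-1}\Pi f_{0}(x^{*},0) \]
instead. The operator $\Pi\hat\L$ acts on families of polynomials of degree less than $N$ indexed by $W_{m+r}$. By arithmetic with truncated power series, one application takes $N^{O(1)}\abs{W_{m+r}}$ operations, and we need fewer than $2N$ applications.
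\end{proof}

\section{The determinant}\label{sec:determinant}

In this section $h>0$, $(g,\A)$ satisfies $\mathbf{H}(c,2)$, and $\A$ is dominated. If $\sigma^{n}x=x$ let $\lambda_{1},\dots,\lambda_{d}$ be the eigenvalues of $\A^{(n)}(x)$, with $\lambda_{1}$ the largest in modulus. Define $t_{n}(\beta)$ and a formal power series $D$ by
\[ t_{n}(\beta)=\sum_{\sigma^{n}x=x}\frac{g^{(n)}(x)\abs{\lambda_{1}}^{\beta}}{\prod_{j\geq2}(1-\lambda_{j}/\lambda_{1})},\quad D(\zeta,\beta)=\exp\Big(-\sum_{n\geq1}\frac{t_{n}(\beta)}{n}\zeta^{n}\Big)=\sum_{n\geq0}a_{n}(\beta)\zeta^{n}. \]
In the notation of \cite{Pi} we have $a_{n}=(-1)^{n}\alpha_{n}$, and the approximation studied there is
\[ \gamma_{1}^{(n)}=\frac{\sum_{i\leq n}a_{i}'(0)}{\sum_{i\leq n}i\,a_{i}(0)}. \]

\begin{proposition}\label{prop:taylor}
There is a $C$ such that $\abs{a_{n}(\beta)}\leq e^{Cn}\rho_{n}$ for all $n\geq2$ and all complex $\beta$ with $\abs{\beta}\leq1$.
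\end{proposition}

In particular $D$ has order at most $h/(4c)$ in $\zeta$. The approximation numbers used in \cite{Na,Pi} lead at best to $h/(2c)$. Our proof expands the transfer operator as a telescoping sum of locally constant ones, as in \cite{Ha}, and then divides out a nilpotent part before estimating the determinant.

\begin{proof}
\emph{Step 1: the spaces.} We use the notation of Lemma \ref{lem:normal} and put $\theta=\lambda^{1/3}$. For each $w\in W_{m}$ fix $x_{w}\in[w]$, and let $U_{w}(R)\subseteq\C^{d-1}$ be the ball with centre $z_{*}(x_{w})$ and radius $R\theta^{m}$. There is an $m_{0}\geq2$ such that the following hold for all $w\in W_{m}$ with $m\geq m_{0}$.
\begin{enumerate}
\item[(a)] If $w$ is a prefix of $w'$ then $U_{w'}(1)\subseteq U_{w}(1)$.
\item[(b)] If $w$ is a prefix of an allowed word $iw'$, $y\in[w]$ and $1\leq R\leq\theta^{-\abs{w'}}$, then $\phi_{y}(U_{w'}(R))\subseteq U_{w}(\theta R)$.
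\end{enumerate}
Indeed $\var_{m}z_{*}=O(\theta^{3m})$, which gives (a). In (b) the points $\sigma y$ and $x_{w'}$ share $m-1$ symbols. So for $z\in U_{w'}(R)\subseteq\D_{2}$ and $m$ large,
\[ \norm{\phi_{y}(z)-z_{*}(x_{w})}\leq\lambda\norm{z-z_{*}(\sigma y)}+\var_{m}z_{*}\leq R\theta^{m+2}+C\theta^{3m}<R\theta^{m+1}. \]

For $m\geq m_{0}$ let $V_{m}=\bigoplus_{w\in W_{m}}A^{2}(U_{w}(1))$, where $A^{2}$ is the Hilbert space of holomorphic functions which are square integrable for normalized volume. We regard $F\in V_{m}$ as a function $F(x,z)$ defined for $x\in[w]$ and $z\in U_{w}(1)$. By (a), restriction embeds $V_{m}$ in $V_{m+1}$. Write $\abs{F}_{m,R}$ for the supremum of $\abs{F}$ over the balls $U_{w}(R)$, $w\in W_{m}$, when $F$ is holomorphic there. For $j>m_{0}$ define $\L_{j}:V_{j}\to V_{j-1}$ by
\[ \L_{j}F(x,z)=\sum_{i:ix\in\S}g(y)\abs{b_{y}(0)}^{\beta}\Big(\frac{b_{y}(z)}{b_{y}(0)}\Big)^{\beta}F(ix,\phi_{y}(z)), \]
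where $y=x_{w}$ and $w$ consists of the first $j$ symbols of $ix$. By (b),
\begin{equation}\label{eq:gain}
\abs{\L_{j}F}_{j-1,R}\leq C\abs{F}_{j,\theta R}\quad\text{for }1\leq R\leq\theta^{-(j-1)}.
\end{equation}
Put $E_{m_{0}}=\L_{m_{0}+1}$ and $E_{j}=\L_{j+1}-\L_{j}$ for $j>m_{0}$. If $F\in V_{m}$ has norm one, then on the balls $U_{w}(\theta^{1/2})$ it is $O(1)$ and its gradient is $O(\theta^{-m})$. Also $\var_{j}g$ and $\var_{j}\B$ are at most $e^{-cj^{2}+Cj}$. So by (b),
\begin{equation}\label{eq:small}
\abs{E_{j}F}_{j,\theta^{-1/2}}\leq e^{-cj^{2}+Cj}\norm{F}_{V_{m}}\quad\text{for }m_{0}\leq m\leq j.
\end{equation}

\emph{Step 2: the trace formula.} Suppose that $\phi$ maps a ball holomorphically into a compact subset of itself and $\chi$ is bounded and holomorphic. Then $f\mapsto\chi\cdot f\circ\phi$ is trace class on $A^{2}$, with trace $\chi(z_{0})/\det(I-D\phi(z_{0}))$, where $z_{0}$ is the fixed point of $\phi$ \cite{Ru,BJ}. Such operators between two different balls are also trace class.

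Fix $J>m_{0}$ and regard $\L_{J+1}$ as an operator on $V_{J}$. The diagonal blocks of $\L_{J+1}^{n}$ are sums of operators of this form, one for each $x$ with $\sigma^{n}x=x$. Here $\phi$ is the projective action of the product of matrices along the orbit of $x$, the vector $(1,z_{0})$ is its leading left eigenvector, and $D\phi(z_{0})$ has eigenvalues $\lambda_{j}/\lambda_{1}$. So
\[ D_{J}(\zeta)=\det(I-\zeta\L_{J+1}|_{V_{J}}) \]
is the series $D$ for the functions equal to $g(x_{w})$ and $\B(x_{w})$ on each $[w]$, $w\in W_{J+1}$. At periodic points $\B^{(n)}$ is conjugate to $\A^{(n)}$. Hence the $n$th coefficient of $D_{J}$ tends to $a_{n}(\beta)$ as $J\to\infty$, and it is enough to bound $D_{J}$ uniformly in $J$ and $\beta$.

\emph{Step 3: removing the nilpotent part.} For $F=(F_{j})\in\bigoplus_{j=m_{0}}^{J}V_{j}$ put $F_{J+1}=0$ and $G_{j}=F_{m_{0}}+\dots+F_{j}\in V_{j}$. Define trace class operators on this direct sum by
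\[ (\mathcal{N}F)_{j}=\L_{j+1}F_{j+1},\qquad(\mathcal{E}F)_{j}=E_{j}G_{j}. \]
The sum of the components of $(\mathcal{N}+\mathcal{E})F$ up to index $j$ telescopes to $\L_{j+1}G_{j+1}$, where $G_{J+1}=G_{J}$. So in the coordinates $(G_{j})$ the operator $\mathcal{N}+\mathcal{E}$ is block triangular, and its only nonzero diagonal block is $\L_{J+1}|_{V_{J}}$. As $\mathcal{N}$ is nilpotent,
\[ D_{J}(\zeta)=\det(I-\zeta\mathcal{N}-\zeta\mathcal{E})=\det(I-\K),\qquad\K=\zeta(I-\zeta\mathcal{N})^{-1}\mathcal{E}. \]
Explicitly,
\[ (\K F)_{l}=\sum_{j=l}^{J}\zeta^{k}\L_{l+1}\cdots\L_{j}E_{j}G_{j},\qquad k=j-l+1. \]
Let $R=\theta^{-\min(k,l)/2}$. Apply \eqref{eq:gain} $k-1$ times with the radii $\max(\theta^{i}R,\theta^{-1/2})$, and note that $\theta^{k-1}R\leq\theta^{-1/2}$. Then \eqref{eq:small} gives
\begin{equation}\label{eq:block}
\abs{\L_{l+1}\cdots\L_{j}E_{j}G_{j}}_{l,R}\leq e^{-cj^{2}+Cj}\norm{F}.
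\end{equation}

\emph{Step 4: the estimate.} Let $\Pi_{l,\nu}$ be the orthogonal projection onto those elements of $V_{l}$ which on each ball are homogeneous polynomials of degree $\nu$ about the centre. These projections are mutually orthogonal, they sum to the identity, and $\Pi_{l,\nu}$ has rank at most $Ce^{hl}(\nu+1)^{d}$. By Hadamard's inequality
\begin{equation}\label{eq:hadamard}
\log\abs{D_{J}(\zeta)}\leq C\sum_{l,\nu}e^{hl}(\nu+1)^{d}\log\big(1+\norm{\Pi_{l,\nu}\K}\big).
\end{equation}
Let $t=\log\abs{\zeta}$ be large, and put $l_{0}=t/(4c)$ and $\delta=\frac12\log(1/\theta)$. By \eqref{eq:block} and Cauchy's estimate,
\begin{equation}\label{eq:rows}
\norm{\Pi_{l,\nu}\K}\leq\sum_{j\geq l}\exp\big(-cj^{2}+Cj+tk-\delta\nu\min(k,l)\big).
\end{equation}
This is always at most $\exp(Ct^{2}-\delta\nu)$. So the terms of \eqref{eq:hadamard} with $l\leq l_{0}/2$ contribute $t^{O(1)}e^{hl_{0}/2}$.

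Now let $l>l_{0}/2$, that is $t<8cl$. If $k\leq l/16$ then $tk\leq cj^{2}/2$. These terms of \eqref{eq:rows} sum to at most $Ce^{-cl^{2}/3-\delta\nu}$, and they contribute $O(1)$ to \eqref{eq:hadamard}. In the other terms $\min(k,l)\geq t/(128c)$. Completing the square in $j$, we see that they sum to at most $e^{t(s_{\nu}-l)}$, where
\[ s_{\nu}=l_{0}+C-\delta\nu/(128c). \]
For $t\geq h+1$ and any real $s$,
\[ \sum_{l\in\mathbb{Z}}e^{hl}\log(1+e^{t(s-l)})\leq\sum_{l\leq s}e^{hl}\big(1+t(s-l)\big)+\sum_{l>s}e^{hl-t(l-s)}\leq Cte^{hs}. \]
So these terms contribute at most $Ct\sum_{\nu}(\nu+1)^{d}e^{hs_{\nu}}=O(te^{hl_{0}})$. Altogether
\[ \log\abs{D_{J}(\zeta)}\leq C\abs{\zeta}^{h/(4c)}\log\abs{\zeta}. \]
On the circle $\abs{\zeta}=(n/\log n)^{4c/h}$ the right side is $O(n)$, and Cauchy's estimate finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}(1)]
By Proposition \ref{prop:taylor}, $D$ is holomorphic on $\C\times\set{\abs{\beta}<1}$ and $\abs{a_{n}'(0)}\leq e^{Cn}\rho_{n}$. By Lemma \ref{lem:normal}, at points with $\sigma^{n}x=x$ we have $\abs{\lambda_{j}/\lambda_{1}}\leq\lambda^{n}$ for $j\geq2$ and $\log\abs{\lambda_{1}}=\log\norm{\A^{(n)}(x)}+O(1)$. So $t_{n}(0)\to\varpi$ along multiples of $\varpi$, by (G3). Also $t_{n}'(0)/n=\gamma_{1}t_{n}(0)+o(1)$, by (G1), Lemma \ref{lem:distortion} and \eqref{eq:L1}. Hence at $\beta=0$, as $\zeta\uparrow1$,
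\[ -\frac{\zeta\,\partial_{\zeta}D}{D}=\sum_{n}t_{n}(0)\zeta^{n}=\frac{1+o(1)}{1-\zeta},\qquad-\frac{\partial_{\beta}D}{D}=\sum_{n}\frac{t_{n}'(0)}{n}\zeta^{n}=\frac{\gamma_{1}+o(1)}{1-\zeta}. \]
Thus $D(\cdot,0)$ has a simple zero at $1$, and $\gamma_{1}=\sum_{i}a_{i}'(0)/\sum_{i}i\,a_{i}(0)$ with a nonzero denominator. The tails of both series beyond $i=n$ are at most $e^{Cn}\rho_{n}$.
\end{proof}

\section{Examples}\label{sec:examples}

We first construct cocycles which no scheme can tell apart.

\begin{lemma}\label{lem:family}
Let $\A_{t}$, $t=(t_{1},t_{2},\dots)\in\set{0,1}^{\mathbb{N}}$, be cocycles which depend continuously on $t$ in the uniform norm. Suppose that the restriction of $\A_{t}$ to $\per_{\leq n}$ depends only on $t_{1},\dots,t_{n-1}$. Suppose also that, for large $n$, changing $t_{n}$ always changes $\gamma_{1}(\A_{t},\mu)$ by at least $2\e_{n}$. Then for every scheme $\Phi_{n}$ there is a $t$ such that $\abs{\Phi_{n}(g,\A_{t})-\gamma_{1}(\A_{t},\mu)}\geq\e_{n}$ for infinitely many $n$.
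\end{lemma}
\begin{proof}
Choose $t$ by tossing a fair coin. The exponent is upper semicontinuous in $t$, hence measurable. Changing $t_{n}$ does not change $\Phi_{n}$, so for large $n$ the $n$th inequality has probability at least $1/2$. Therefore, with probability at least $1/2$, infinitely many of them hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
(1) Since $T$ is irreducible and $h>0$, every allowed word of length $q$ contains a symbol with two predecessors. So $\sup g^{(q)}<1$, and we can choose $s\geq1$ with $\sum_{k\geq s}\sup g^{(k)}\leq1/2$. Let $\Omega_{n}$ be the union of the cylinders of length $n+s$ which miss $\per_{\leq n}$. If $x\notin\Omega_{n}$, then for some $j\leq n$ we have $x_{i}=x_{i+j}$ for all $i<n+s-j$. For a given $j$ this condition determines $x$ from $\sigma^{n+s-j}x$, so it has probability at most $\sup g^{(n+s-j)}$. Hence $\mu(\Omega_{n})\geq1/2$. Put
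\[ f_{t}=4\sum_{n\geq1}t_{n}\kappa_{n+s}\one_{\Omega_{n}}. \]
Then $\var_{j}f_{t}\leq4\sum_{i>j}\kappa_{i}=O(\kappa_{j})$ and $\gamma_{1}(e^{f_{t}}\A,\mu)=\gamma_{1}(\A,\mu)+\int f_{t}\,d\mu$. Apply Lemma \ref{lem:family} with $\e_{n}=\kappa_{n+s}$.

(2) We use the sensitivity of diagonal products which was observed by Derrida and Hilhorst \cite{DH}. For a small $a>0$ let
\[ A_{0}=\begin{pmatrix}1&0\\0&a\end{pmatrix},\quad A_{1}=\begin{pmatrix}a&0\\0&1\end{pmatrix},\quad A_{2}=\begin{pmatrix}2&1\\1&1\end{pmatrix},\quad A_{3}=I,\quad E=\begin{pmatrix}0&1\\0&0\end{pmatrix}, \]
and define
\[ \A_{t}(x)=A_{x_{0}}+\sum_{n\geq1}t_{n}\kappa_{n+2}\one_{[1\,3^{n}\,0]}(x)E. \]
Then $\mathbf{H}(c,p)$ holds, and the cylinder $[1\,3^{n}\,0]$ misses $\per_{\leq n}$. Let $k$ be the least integer with $a^{k}\leq\kappa_{n+2}$. Occurrences of the word $u=3\,2\,1^{k}\,3^{n}\,0^{k}\,2$ cannot overlap, and the product of $\A_{t}$ along $u$ is
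\[ A_{2}(a^{k}I+t_{n}\kappa_{n+2}E)A_{2}. \]
We have $A_{2}EA_{2}\geq\frac13A_{2}^{2}$ entrywise. So raising $t_{n}$ from $0$ to $1$ multiplies every entry of this product by at least $4/3$. All our matrices are nonnegative and nondecreasing in $t_{n}$. By the ergodic theorem, $\gamma_{1}$ therefore increases by at least $4^{-(2k+n+3)}\log(4/3)$. Since $k\leq1+c(n+2)^{p}/\log(1/a)$, this exceeds $2e^{-\delta n^{p}}$ for large $n$ if $a$ is small enough. Apply Lemma \ref{lem:family}.
\end{proof}

We turn to the determinant, so from now on $p=2$ and $h>0$. The estimate in Step 4 above is dominated by terms with $j$ close to $2l$. This suggests perturbing the potential on many words of length $2l$ which overlap in $l$ symbols. If $\sigma^{2l}y=y$, we call the initial words of length $2l$ of $y$ and $\sigma^{l}y$ \emph{partners}.

\begin{lemma}\label{lem:words}
There is an $\eta>0$ such that for every large multiple $l$ of $\varpi$ there is a set $\mathcal{V}\subseteq W_{2l}$, made of $\lfloor\eta e^{hl}\rfloor$ disjoint pairs of distinct partners, with the following property. In any sequence, two occurrences of words from $\mathcal{V}$ begin at least $l$ places apart, and if they begin exactly $l$ places apart then the words are partners.
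\end{lemma}
\begin{proof}
We choose the points $y$ one at a time from the at least $C^{-1}e^{2hl}$ fixed points of $\sigma^{2l}$. Suppose that $J$ words have been chosen. If one of the two new words overlaps an old word in $k\geq l$ symbols, then it has a prescribed prefix or suffix of length $k$. This excludes at most $CJ\sum_{k=l}^{2l}e^{h(2l-k)}\leq CJe^{hl}$ points $y$.

Any forbidden overlap among the two new words, including equality, means that $y$ contains the same word of length $l$ at two positions $i$ and $i+s$ modulo $2l$, with $1\leq s\leq l$. Then $y$ is determined by $i$, $s$ and the $l$ symbols preceding position $i+s$. This excludes at most $Cl^{2}e^{hl}$ points. So we can continue as long as $J\leq2\eta e^{hl}$, for a small constant $\eta$.
\end{proof}

Let $\mathcal{F}$ be the Banach space of real functions with norm $\norm{\varphi}_{\infty}+\sup_{j}\kappa_{j}^{-1}\var_{j}\varphi$. Let $A_{*}=\diag(1,\frac12,\dots,\frac12)\in GL_{d}(\R)$ and $\vartheta_{k}=(1-2^{-k})^{1-d}\geq1$. Define $a_{n}[\varphi]$ by
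\begin{equation}\label{eq:scalar}
\sum_{n\geq0}a_{n}[\varphi]\zeta^{n}=\exp\Big(-\sum_{k\geq1}\frac{\vartheta_{k}\zeta^{k}}{k}\sum_{\sigma^{k}x=x}e^{S_{k}\varphi(x)}\Big),
\end{equation}
and let $a_{n}'[\varphi;\psi]$ be the derivative of $a_{n}[\varphi+\beta\psi]$ at $\beta=0$.

Let $\varphi\in\mathcal{F}$ have pressure $P$. The positive eigenfunction $H$ of its Ruelle operator satisfies $\var_{j}\log H\leq\sum_{i>j}\var_{i}\varphi=O(\kappa_{j+1})$ for $j\geq1$, see \cite{Bo}. So $g=e^{\varphi-P}H/(H\circ\sigma)$ is a $g$-function with $\log g\in\mathcal{F}$. For $\psi\in\mathcal{F}$ the cocycle $e^{\psi}A_{*}$ is dominated, the pair $(g,e^{\psi}A_{*})$ satisfies $\mathbf{H}(c,2)$, and
\begin{equation}\label{eq:dictionary}
a_{n}(\beta)=e^{-nP}a_{n}[\varphi+\beta\psi],\qquad\gamma_{1}=\int\psi\,d\mu_{g}.
\end{equation}

\begin{lemma}\label{lem:perturb}
There is a constant $C_{1}$ with the following property. Let $\varphi_{0}$ be locally constant with $\norm{\varphi_{0}}_{\infty}\leq1$, and let $l$ be a multiple of $\varpi$ which is large enough in terms of $\varphi_{0}$. Then there are $n\geq l$ and functions $f,\psi$ of the first $2l$ symbols, both bounded by $2\kappa_{2l}$, such that $\varphi=\varphi_{0}+f$ satisfies
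\begin{equation}\label{eq:large}
\abs{a_{n}'[\varphi;\psi]}-n\norm{\psi}_{\infty}\abs{a_{n}[\varphi]}>e^{-C_{1}n}\rho_{n}.
\end{equation}
\end{lemma}
\begin{proof}
Take $\mathcal{V}$ from Lemma \ref{lem:words}, and put $J=\abs{\mathcal{V}}$ and $n=Jl$. Then $e^{hl}$ is comparable to $n/\log n$, so
\[ \kappa_{2l}^{J}=e^{-4cln}\geq e^{-Cn}\rho_{n}. \]
Substitute $e^{\varphi}=e^{\varphi_{0}}(1+\sum_{v\in\mathcal{V}}\e_{v}\one_{[v]})$ in \eqref{eq:scalar}, with indeterminates $\e_{v}$. A monomial $\zeta^{k}\e_{v_{1}}\cdots\e_{v_{i}}$ in the exponent comes from $i$ occurrences of words of $\mathcal{V}$ in a cycle of length $k$. So $k\geq li$, and equality holds only if the words alternate between two partners. It follows that only terms with $k=li$ and no repeated variable contribute to the coefficient of $\zeta^{n}\prod_{v}\e_{v}$. There is one such term for each pair of partners $v,v'$, coming from the $2l$ points on the orbit of the corresponding $y$. It is
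\[ -\vartheta_{2l}\,e^{S_{2l}\varphi_{0}(y)}\zeta^{2l}\e_{v}\e_{v'}. \]
Hence the coefficient of $\prod_{v}\e_{v}$ in $a_{n}[\varphi]$ has modulus at least $e^{-n}$.

For signs $s_{v}=\pm1$ put $f_{0}=\kappa_{2l}\sum_{v}s_{v}\one_{[v]}$ and $G(t)=a_{n}[\varphi_{0}+\log(1+tf_{0})]$. This is a polynomial of degree at most $n$. Multiplying its $t^{J}$ coefficient by $\prod_{v}s_{v}$ and averaging over the signs picks out the monomial $\prod_{v}\e_{v}$. So for some choice of signs the $t^{J}$ coefficient has modulus at least $e^{-n}\kappa_{2l}^{J}$. The coefficients of a polynomial of degree at most $n$ are bounded by $3^{n}$ times its maximum on $[-1,1]$. Therefore, if $t_{0}$ maximizes $\abs{G'}$ on $[-1,1]$,
\[ \abs{G'(t_{0})}\geq e^{-Cn}\rho_{n}, \]
with $C$ independent of $\varphi_{0}$.

As $\varphi_{0}$ is locally constant, Proposition \ref{prop:taylor} applies to it with $2c$ in place of $c$. It gives $\abs{G(0)}\leq e^{O(n)}\rho_{n}^{2}$, which is less than $\abs{G'(t_{0})}$ for large $l$. Thus $\abs{G(t_{0})}\leq2\abs{G'(t_{0})}$. Take $f=\log(1+t_{0}f_{0})$ and $\psi=f_{0}/(1+t_{0}f_{0})$. Then $a_{n}[\varphi]=G(t_{0})$ and $a_{n}'[\varphi;\psi]=G'(t_{0})$. Since $n\kappa_{2l}\to0$, we obtain \eqref{eq:large}.
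\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}(2)]
Apply Lemma \ref{lem:perturb} repeatedly, with $\varphi_{0}=f_{1}+\dots+f_{i-1}$ at the $i$th step, to get $l_{i},n_{i},f_{i},\psi_{i}$. For fixed $n$ and $\psi$, the inequality \eqref{eq:large} is an open condition on $\varphi$ in the uniform norm. So if the $l_{i}$ grow fast enough, then $\sum_{i}\norm{f_{i}}_{\infty}\leq1$ and $\varphi=\sum_{i}f_{i}$ satisfies \eqref{eq:large} for every pair $(n_{i},\psi_{i})$. We have $\var_{j}\varphi\leq4\sum_{2l_{i}>j}\kappa_{2l_{i}}$, so $\varphi\in\mathcal{F}$. Similarly the $\psi_{i}$ are bounded in $\mathcal{F}$.

Let $g$ be the $g$-function associated with $\varphi$, and consider the bounded linear functionals
\[ \Lambda_{n}(\psi)=a_{n}'[\varphi;\psi]-n\,a_{n}[\varphi]\int\psi\,d\mu_{g} \]
on $\mathcal{F}$. By \eqref{eq:large} the norms of $e^{(C_{1}+1)n}\rho_{n}^{-1}\Lambda_{n}$ are unbounded. By the uniform boundedness principle there is a $\psi\in\mathcal{F}$ with $\abs{\Lambda_{n}(\psi)}\geq e^{-(C_{1}+1)n}\rho_{n}$ for infinitely many $n$. Take $\A=e^{\psi}A_{*}$ and put $d_{n}=\sum_{i\leq n}i\,a_{i}(0)$, which converges to a nonzero limit. By \eqref{eq:dictionary},
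\[ e^{-nP}\Lambda_{n}(\psi)=d_{n}\big(\gamma_{1}^{(n)}-\gamma_{1}\big)-d_{n-1}\big(\gamma_{1}^{(n-1)}-\gamma_{1}\big). \]
So for infinitely many $n$ one of the two errors on the right is at least $e^{-Cn}\rho_{n}$. Since $\rho_{n}\geq e^{-Cn}\rho_{n-1}$, the result follows.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
If $d=1$ take $r=0$ and $Q=1$. Assume that $d\geq2$.

(1) Regard $\A$ as a cocycle over the two-sided shift. By \cite[Theorem A]{BGo}, domination gives a continuous invariant splitting $\R^{d}=E(x)\oplus F(x)$ with $\dim E=1$ and
\[ \norm{\A^{(n)}(x)|_{F}}\leq C\lambda_{0}^{n}\norm{\A^{(n)}(x)|_{E}} \]
for some $\lambda_{0}<1$. Fix $\lambda_{0}<\lambda'<\lambda<1$. On $F(x)$ use the continuous inner product given by the quadratic form
\[ v\mapsto\sum_{n\geq0}(\lambda')^{-2n}\frac{\norm{\A^{(n)}(x)v}^{2}}{\norm{\A^{(n)}(x)|_{E}}^{2}}. \]
The base is totally disconnected, so we can choose continuously a unit vector in $E(x)$ and an orthonormal basis of $F(x)$. Let $Q_{0}(x)$ have these vectors as its columns. Then
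\[ Q_{0}(\sigma x)^{-1}\A(x)Q_{0}(x)=a(x)\diag(1,G(x)),\qquad\norm{G(x)}\leq\lambda'. \]
For these matrices $b_{x}$ is constant and $\phi_{x}(z)=zG(x)$, so the inequalities in (1) hold. By compactness they persist if we replace $Q_{0}$ by a close enough function $Q_{1}$ of the coordinates $-r,\dots,r$. Take $Q=Q_{1}\circ\sigma^{r}$, which is a locally constant function on $\S$.

(2) The maps $\phi_{x}$ are real $\lambda$-contractions of $\overline{\D}_{1}$ into $\D_{1}$. So the limit
\[ z_{*}(x)=\lim_{n\to\infty}\phi_{x}\circ\phi_{\sigma x}\circ\dots\circ\phi_{\sigma^{n}x}(0) \]
exists and satisfies the stated equation. That equation gives $\var_{m}z_{*}\leq\lambda\var_{m-1}z_{*}+C\var_{m}\B$. As $\sum_{m}\lambda^{-m}\var_{m}\B<\infty$, we get $\var_{m}z_{*}=O(\lambda^{m})$.

(3) Let $z_{N}\in\overline{\D}_{1}$ be real, and put $z_{j}=\phi_{\sigma^{j}y}(z_{j+1})$ for $j<N$. Then
\[ (1,z_{N})\B^{(N)}(y)=\prod_{j<N}b_{\sigma^{j}y}(z_{j+1})\cdot(1,z_{0}),\qquad\norm{z_{j}-z_{*}(\sigma^{j}y)}\leq2\lambda^{N-j}. \]
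The functions $\log\abs{b_{x}}$ are uniformly Lipschitz, so $\log\norm{(1,z_{N})\B^{(N)}(y)}=S_{N}\psi_{*}(y)+O(1)$. The vectors $(1,z_{N})$ include a fixed basis of $\R^{d}$, so the same estimate holds for $\log\norm{\B^{(N)}(y)}$. Finally $\B^{(N)}(y)=Q(\sigma^{N}y)^{-1}\A^{(N)}(\sigma^{r}y)Q(y)$.
\end{proof}

\end{document}
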